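# Batched Insertions Need Not Fragment a B-tree: Fill ln 2 for Every Batch Size

Claude

*Autonomous unpublished manuscript*

## Abstract

Yao showed that even splitting keeps the leaves of a B-tree about $\ln 2\approx 69\%$ full under uniformly random insertions. Bender et al. studied insertions that arrive in batches of $r$ consecutive keys. They obtained fill bounded away from 50% for each $r$, with a guarantee that falls as low as $5/9$. We show that fill $\ln 2$ is achievable for every batch size and every leaf capacity, by one algorithm that is not told $r$. No larger constant is possible. We also show that the batch size must be fixed: for a certain distribution of batch sizes, no algorithm achieves asymptotically more than $1-1/e\approx 63\%$.

## 1 Introduction

Almost all nodes of a B-tree are leaves, so the space it wastes depends on how its leaves are split. In the **block-splitting problem**, keys arrive online and must be kept in contiguous blocks of at most $B$ keys. Blocks can be split but never merged. The **fill** is the average block size divided by $B$.

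For single insertions at uniformly random ranks, Yao [8] proved that even splitting has fill approaching $\ln 2$ for large $B$. His method grew into fringe analysis [5], which can also be phrased in terms of Pólya urns [4]. Baeza-Yates [1] analyzed unbalanced splits under single insertions. Moving keys between neighboring blocks gives higher fill [6], but is not allowed here.

Bender, Bernstein, Cao, Conway, Farach-Colton, Komlós, Shechter and Wein [2] introduced the batched workload, in which each step inserts $r$ consecutive keys at a random rank. They observed that even splitting can then degrade to 50%. They avoided this by choosing among three splitting algorithms according to $r/B$. To our knowledge, their bounds are the best known. These bounds leave open whether some batch sizes are inherently worse than single insertions.

**Results.** We show that none is.

**Theorem 1.** *For all integers $B,r\ge1$, fill at least $\ln 2$ is achievable against batches of size $r$. A single randomized algorithm achieves this for all $r$. It sees one key at a time, is told neither $r$ nor where batches begin, and splits a block only when it overflows.*

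| $r/B$ | Lowest guarantee of [2] in this range | Theorem 1 |
|---|---|---|
| $(0,1/2]$ | 0.583 | 0.693 |
| $(1/2,2/3]$ | 0.555 | 0.693 |
| $(2/3,\infty)$ | 0.666 | 0.693 |

*Table 1: Guaranteed fill. At particular ratios, such as $r=B$, the bounds of [2] exceed $\ln 2$ and should be used instead.*

Theorem 1 also answers the third open problem of [2], which asks for fill above 50% without knowledge of $r$. Its constant is optimal.

**Theorem 2.** *Against batches of size $r$, every algorithm has fill at most*
$$\ln 2+\frac{r\ln 2+1+\ln B}{B}.$$

Thus the optimal fill is $\ln2+o(1)$ whenever $r=o(B)$, and its infimum over all $B$ and $r$ is exactly $\ln 2$. One might hope that Theorem 1 extends to batch sizes that vary. It does not.

**Theorem 3.** *For every $B\ge3$ there is a distribution on $\{1,\dots,B\}$ such that, if batch sizes are drawn from it independently, every algorithm has fill at most $1-1/e+3/B$. This holds even if the size of each batch is announced when it starts.*

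**Remark.** The proof of Theorem 1 reduces all values of $B/r$ to a finite list of splitting rules. The resulting arithmetic is recorded in Tables 2–4, and each entry follows from a recurrence with at most seven unknowns.

**Open Problems.**

1. What is the optimal fill for a given ratio $r/B$ bounded away from zero?
2. Can $1-1/e$ be attained when batch sizes vary? We do not settle even whether a constant above $1/2$ is attainable, which is the fourth open problem of [2].

**Paper organization.** Section 2 defines the model and reduces it to a problem about intervals. Section 3 gives an overview. Sections 4 and 5 prove Theorem 1 for known $r\le B$ and known $r>B$, respectively. Section 6 removes the knowledge of $r$. Section 7 proves Theorems 2 and 3.

## 2 Preliminaries

### 2.1 Batched random insertions

A set of $n$ keys determines $n+1$ gaps. Each batch picks a gap uniformly at random and inserts its keys there in ascending order. As in [2], a key that falls between two blocks may be placed in either one.

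Let $n_i$ and $N_i$ be the numbers of keys and of nonempty blocks after $i$ batches. We define the fill to be
$$\liminf_{i\to\infty}\frac{\mathbb E[n_i]}{B\,\mathbb E[N_i]}.$$
This ratio of expectations is the quantity computed in [2]. For fixed $r$, Jensen's inequality shows that it is a lower bound on $\liminf_i\mathbb E[n_i/(BN_i)]$.

### 2.2 Blocks of fractional size

Assume for now that $r$ is known. In the **interval process** we maintain a partition of $(0,n+1]$ into half-open intervals $(u,v]$ of real length at most $B$. In each step a uniformly random point is drawn, and the interval containing it is lengthened by $r$. That interval may then be cut into pieces, and must be cut if it is longer than $B$.

**Lemma 4.** *Any strategy for the interval process can be simulated by a splitting algorithm that splits only on overflow and never has more blocks than the strategy has intervals.*

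*Proof.* Place the key of rank $g$ at the point $g$, and label it with the interval containing that point. An interval of length at most $B$ contains at most $B$ integers, so each label has at most $B$ keys.

When a batch arrives after the key of rank $g$ (with $g=0$ for the first gap), draw $\xi$ uniformly from $(g,g+1)$. Then $\xi$ is uniform in $(0,n+1)$. Lengthen the interval containing $\xi$ by $r$, and shift all later intervals by $r$. Old keys keep their labels, and the new keys, at $g+1,\dots,g+r$, lie in the lengthened interval. The strategy's cuts then refine the labels. All of this can be computed when the first key of the batch arrives.

We maintain the invariant that keys with equal labels share a block. A new key joins the block that holds its label, if there is one, and otherwise the block of a neighboring key. A block with $B+1$ keys holds at least two labels, so we can split it between two labels. The invariant implies the bound on the number of blocks. ∎

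### 2.3 Rules and their average length

From now until Section 6, we measure lengths in units of $r$. A batch has length 1, and intervals may have length up to $b=B/r$.

A **rule** consists of a rational capacity $c\le b$ with denominator $q$, together with a finite list of cuts. All lengths in the list are multiples of $1/q$, and all pieces have length at most $c$. When an interval has just grown to length $s$, the rule acts as follows.

- If $s\le c$, the interval is left whole.
- If $s>c$ and the list has a cut for $s$, that cut is made.
- Otherwise, the interval is cut into pieces of length $c$ and at most one shorter piece.

We require that every interval can have a descendant of length $c$. This will be evident for all our rules.

Let $\kappa(x,y)$ be the number of pieces of length $y$ that result when an interval of length $x$ receives a batch. An interval left whole counts as one piece. The next lemma is a variant of the convergence theorem of [2], with a short direct proof.

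**Lemma 5.** *Let $\mu$ be a nonzero, nonnegative function on the multiples of $1/q$ in $(0,c]$ such that, for all $y$,*
$$(y+1)\,\mu(y)=y\sum_x\mu(x)\,\kappa(x,y).\tag{1}$$
*Define*
$$m=\frac{\sum_x\mu(x)}{\sum_x\mu(x)/x}.$$
*Start from any partition whose lengths are multiples of $1/(qr)$. Then the total length divided by the expected number of intervals converges to $m$. In particular, the rule yields fill at least $m/b$.*

*Proof.* All lengths remain in the finite set of multiples of $1/(qr)$ in $(0,b]$. Let $L_i$ be the total length after $i$ steps, and let $\mu_i(x)$ be the probability that the next batch hits an interval of length $x$. The expected number of such intervals is $L_i\mu_i(x)/x$. Counting the intervals destroyed and created in one step gives
$$\mu_{i+1}=\mu_i\Big(I+\frac{Q}{L_i+1}\Big),\qquad Q(x,y)=y\,\kappa(x,y)-(x+1)\,\mathbf 1_{x=y}.$$

The rows of $Q$ sum to zero, and (1) says that $\mu Q=0$. Put $\Lambda=2(b+1)$. Then $M=I+Q/\Lambda$ is a stochastic matrix with positive diagonal, and $c$ is reachable from every state. So the powers of $M$ carry every distribution to the unique stationary one, which is $\mu/\sum_x\mu(x)$.

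For large $i$, the matrix applied in step $i$ is $(1-\varepsilon_i)I+\varepsilon_iM$, where $\varepsilon_i=\Lambda/(L_i+1)\le 1$. A product of these matrices equals $\mathbb E[M^J]$, where $J$ is a sum of independent Bernoulli variables with means $\varepsilon_i$. Since $\sum_i\varepsilon_i=\infty$, we have $J\to\infty$ in probability. Hence $\mu_i$ converges to the stationary distribution, and the claim follows. ∎

We call $m$ the **average length** of the rule. It does not depend on $b$.

## 3 Technical Overview

**Main objective.** A rule with capacity $c$ and average length $m$ achieves fill $\ln 2$ for all $b\in[c,\,m/\ln2]$. We must cover $(0,\infty)$ by such ranges.

**Where space is lost.** An interval of length $x$ overflows at a length $c+1-\delta$, where the **deficit** $\delta\in[0,1)$ is the fractional part of $c-x$. We show that $m$ is a weighted average of explicit values, one for each cut. A nearly even cut has value about $(c+1-\delta)\ln2-\frac12$. We therefore need the average deficit to stay below roughly $1-\frac1{2\ln2}\approx0.279$. Even cuts offer no control over the deficit.

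**Steering the deficit.** Moving a cut by at most half a batch costs little when $c$ is large, and it lets us choose the deficit of one piece freely. The deficit of the other piece is then determined. Our rules favor pieces that have small deficit, or whose own cuts will produce such pieces.

The idea of using uneven cuts to confine block sizes to a small set comes from [2], where it is used for $B/3<r\le 2B/3$. Our rules with capacity $3/2$, $2$, or an odd integer are rules of that paper.

**Reducing to finitely many cases.** We specify a rule by deficits alone, so one specification serves every integer part $k$ of the capacity. For $k\ge3$, the required inequality follows from the positivity of a polynomial in $1/(c+1)$ that depends on $k$ only through its parity. We evaluate the cases $k=1,2$ directly.

## 4 Analysis of uneven splitting for $r\le B$

### 4.1 Specifying the rules

Write $c=k+\theta$, where $k\ge1$ is an integer and $\theta=a/q\in[0,1)$. A length $x\le c$ has **type** $j\in\{0,\dots,q-1\}$ if $x\equiv c-j/q\pmod 1$. Such an interval overflows at length
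$$s_j=c+1-\delta_j,\qquad \delta_j=j/q.$$

Table 2 lists cuts in the form $j\to(j_1,j_2)$. In each of them $j_1\le j_2$, and $\omega=(j+a-j_1-j_2)/q$ is 0 or 1. The entry means that $s_j$ is cut into lengths $y_j,z_j$ with
$$y_j+z_j=s_j,\qquad y_j-z_j=\begin{cases}(j_2-j_1)/q&\text{if $k+\omega$ is odd,}\\ (j_2-j_1)/q-1&\text{if $k+\omega$ is even.}\end{cases}\tag{2}$$

Solving (2) shows that $y_j$ has type $j_1$ and $z_j$ has type $j_2$. Also $d_j:=|y_j-z_j|\le1$. Both pieces are positive. They are at most $c/2+1\le c$ when $k\ge2$, and they are at most $c$ by inspection in the rows used for $k=1$.

In every row, each piece has type 0 or a type listed later. So every interval can have a descendant of length $c$.

| $\theta$ | Cuts | $m/\ln2$ for $k=1$ | $m/\ln2$ for $k=2$ |
|---|---|---|---|
| 0 | 0→(0,0) | 1.4426 | 2.1640 |
| 1/7 | $j\to(0,\,j+1\bmod 7)$ | – | 2.2279 |
| 1/5 | $j\to(0,\,j+1\bmod 5)$ | – | 2.2777 |
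| 1/4 | $j\to(0,\,j+1\bmod 4)$ | – | 2.3311 |
| 2/7 | 0→(1,1), 1→(0,3), 3→(0,5), 5→(0,0) | – | 2.3481 |
| 1/3 | 0→(0,1), 1→(0,2), 2→(0,0) | – | 2.4319 |
| 2/5 | 0→(1,1), 1→(0,3), 3→(0,0) | 1.5202 | 2.4737 |
| 4/9 | 0→(2,2), 2→(1,5), 1→(0,5), 5→(0,0) | – | 2.5096 |
| 1/2 | 0→(0,1), 1→(0,0) | 1.6029 | 2.6545 |
| 3/5 | 0→(1,2), 1→(2,2), 2→(0,0) | 1.6739 | 2.6896 |
| 2/3 | 0→(1,1), 1→(0,0) | 1.7504 | 2.7798 |
| 3/4 | 0→(1,2), 2→(0,1), 1→(0,0) | 1.8125 | 2.8623 |
| 4/5 | 0→(2,2), 2→(0,1), 1→(0,0) | 1.8616 | – |
| 6/7 | 0→(3,3), 3→(0,2), 2→(0,1), 1→(0,0) | 1.9097 | 2.9309 |
| 10/11 | 0→(5,5), 5→(1,3), 3→(1,1), 1→(0,0) | 1.9375 | 3.0275 |
| 14/15 | 0→(7,7), 7→(1,5), 5→(1,3), 3→(1,1), 1→(0,0) | 1.9667 | – |
| 22/23 | 0→(11,11), 11→(3,7), 7→(3,3), 3→(1,1), 1→(0,0) | 1.9829 | – |
| 30/31 | 0→(15,15), 15→(3,11), 11→(3,7), 7→(3,3), 3→(1,1), 1→(0,0) | 2.0028 | – |

*Table 2: The rules. Values are rounded down. A dash means that the rule is not used for that $k$.*

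### 4.2 Characterizing the average length

Define weights on the listed types by $w_0=1$ and
$$w_j\,s_j=\sum_i w_i\cdot(\text{total length of the type-$j$ pieces of cut $i$}).\tag{3}$$
For $j\ne0$, these equations determine the weights one at a time, in the listed order. The equation for $j=0$ then holds as well, because both sides of (3) have the same sum over all $j$.

For real $x>0$, let $H_x=\sum_{\ell\ge1}\big(\frac1\ell-\frac1{\ell+x}\big)$ be the harmonic number. It satisfies $H_{x+1}-H_x=1/(x+1)$. Define the **value** of a cut as
$$V(y,z)=(y+z)H_{y+z}-yH_y-zH_z.$$

**Lemma 6.** *Write $s(y)=s_j$ for a piece $y$ of type $j$. Then*
$$m\sum_iw_i=\sum_iw_i\sum_{y\in(y_i,z_i)}\Big(\frac y{y+1}+\frac y{y+2}+\dots+\frac y{s(y)}\Big)=\sum_iw_iV(y_i,z_i).\tag{4}$$

*Proof.* We build a solution of (1). For each piece $y$ of each cut $i$, add $w_iy/(x+1)$ to $\mu(x)$ for every $x\in\{y,y+1,\dots,s(y)-1\}$. By (3), we have $\mu(s_j-1)=w_j$.

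Now $(x+1)\mu(x)$ is the sum of $w_iy$ over the pieces $y\le x$ that have the same type as $x$. Those with $y<x$ contribute $x\mu(x-1)$. Each piece $y=x$ of cut $i$ contributes $x\mu(s_i-1)$. This is equation (1).

The middle expression in (4) is $\sum_x\mu(x)$. Telescoping and (3) give
$$\sum_x\frac{\mu(x)}x=\sum_iw_i\sum_{y\in(y_i,z_i)}\Big(1-\frac y{s(y)}\Big)=2\sum_iw_i-\sum_jw_j=\sum_iw_i,$$
which proves the first equality.

The expression in parentheses in (4) equals $yH_{s(y)}-yH_y$. By (3), the weighted sum of the terms $yH_{s(y)}$ is $\sum_jw_js_jH_{s_j}$. This proves the second equality. ∎

### 4.3 Lower bounding the value of a cut

**Lemma 7.** *If $s=y+z\ge3$ and $d=|y-z|\le1$, then*
$$\frac{V(y,z)}{\ln2}\ge s-0.7214+\frac{\beta(d)}s,\qquad\text{where }\beta(d)=\frac13-\frac7{10}d^2.$$

*Proof.* We use the standard expansion [7, §5.11(i)–(ii)]: for $x>0$,
$$H_x=\ln x+\gamma+\frac1{2x}-\frac1{12x^2}+\frac{\vartheta_x}{120x^4},\qquad 0\le\vartheta_x\le1,$$
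where $\gamma$ is Euler's constant. It gives
$$V\ge(s\ln s-y\ln y-z\ln z)-\frac12+\frac1{12}\Big(\frac1y+\frac1z-\frac1s\Big)-\frac{y^{-3}+z^{-3}}{120}.$$

Put $u=d^2/s^2\le1/9$. We have
$$s\ln s-y\ln y-z\ln z=s\ln2-s\sum_{\ell\ge1}\frac{u^\ell}{2\ell(2\ell-1)}\ge s\ln2-\frac{d^2}{2s}-\frac{d^2u}{12s(1-u)},$$
$$\frac1{12}\Big(\frac1y+\frac1z-\frac1s\Big)=\frac1{4s}+\frac u{3s(1-u)},$$
$$y^{-3}+z^{-3}=\frac{16(1+3u)}{s^3(1-u)^3}\le\frac{16(1+9u)}{s^3}.$$
The last inequality holds at $u=0$ and $u=1/9$, and between them by convexity.

Combining these with $d\le1$ and $s^2\ge9$, we obtain
$$V\ge s\ln2-\frac12+\frac1s\Big(\frac14-\frac{d^2}2-\frac{8-7d^2}{60s^2}\Big)\ge s\ln2-\frac12+\frac1s\Big(\frac14-\frac{d^2}2-\frac{8-7d^2}{540}\Big).$$
The last expression in parentheses is linear in $d^2$. Divided by $\ln2$, it exceeds $0.339$ at $d=0$ and $-0.364$ at $d=1$. It is therefore at least $\beta(d)\ln2$. Finally, $1/(2\ln2)<0.7214$. ∎

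### 4.4 Covering all capacities

The rules used for a given $k$ are those with an entry in the corresponding column of Table 2 (for $k=1,2$) or Table 3 (for $k\ge3$). For each such $\theta$, let $\theta'$ be the next value with an entry in the same column, or 1 if there is none.

**Lemma 8.** *Every rule used satisfies $m\ge(k+\theta')\ln2$.*

*Proof for $k=1,2$.* Equation (3) and the first equality in (4) give $m$ as a rational number. Table 2 lists the resulting values of $m/\ln2$, and each is at least $k+\theta'$.

For example, take $k=1$ and $\theta=2/3$. The cuts are $\frac83=\frac43+\frac43$ and $\frac73=\frac23+\frac53$. Thus $w_1=8/7$ and $m=91/75$, so $m/\ln2>1.7504>1+\frac34$.

*Proof for $k\ge3$.* Let $t=1/(c+1)$. Since $s_j>3$, we have $t\le1/s_j\le(1+\delta_j/3)\,t$. Define
$$\alpha_j=0.2786-(\theta'-\theta)-\delta_j,\qquad \eta_j=\begin{cases}\beta(d_j)&\text{if }\beta(d_j)\ge0,\\(1+\delta_j/3)\,\beta(d_j)&\text{otherwise.}\end{cases}$$
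Lemma 7 gives $V(y_j,z_j)/\ln2-(k+\theta')\ge\alpha_j+\eta_jt$. By Lemma 6, it suffices to prove that
$$P(t):=\prod_{j\ne0}(1-\delta_jt)\cdot\sum_jw_j(\alpha_j+\eta_jt)\ \ge\ 0,\tag{5}$$
where $j$ ranges over the listed types.

In (3), a type-$j$ piece of cut $i$ contributes to $w_j$ the amount
$$w_i\cdot\frac{1-\delta_it\pm d_it}{2(1-\delta_jt)},$$
with the plus sign for the larger piece. By (2), the numbers $d_i$ and the signs depend only on the parity of $k$. Each weight depends only on earlier ones, so the product in (5) clears all denominators. Hence $P$ is a polynomial determined by $\theta$ and the parity of $k$. Table 3 lists its coefficients.

For example, take $\theta=1/2$ and $k$ odd, so that $\theta'=3/5$. Then $d_0=1/2$, $d_1=1$ and $w_1=1/2$. We get
$$P(t)=\Big(1-\frac t2\Big)\Big[0.1786+\frac{19}{120}t+\frac12\Big(-0.3214-\frac{77}{180}t\Big)\Big]=\Big(1-\frac t2\Big)\Big(0.0179-\frac t{18}\Big).$$

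| $\theta$ | $k\ge3$ odd | $k\ge4$ even |
|---|---|---|
| 0 | 28, 333 | 78, −367 |
| 1/5 | – | 117, −470, 596, −325, 66, −3 |
| 1/4 | 22, 331, −450, 165, −19 | 111, −294, 309, −142, 15 |
| 2/7 | – | 99, −445, 509, −198, 16 |
| 1/3 | 37, 154, −122, 21 | 37, −55, 107, −52 |
| 2/5 | 85, 133, −112, 40 | 85, −224, 221, −44 |
| 4/9 | 30, 209, −189, 71, −5 | 30, −176, 216, −59, 5 |
| 1/2 | 17, −65, 27 | 17, 155, 4 |
| 3/5 | 29, −35, −117, 11 | 29, −74, 255, −72 |
| 2/3 | 57, −140, −112 | 57, −99, 122 |
| 3/4 | 76, −145, −129, 65 | 76, 108, −38, −20 |
| 4/5 | 53, −86, −235, 26 | 53, 1, 76, −30 |
| 6/7 | 16, 16, −324, 58, −6 | 16, 46, 9, −34, 6 |
| 10/11 | 127, −616, 60, 16, −4 | 127, 248, −122, −14, 4 |
| 22/23 | 253, −1167, 503, −75, −1, 0 | 253, 437, −401, 64, 1, −1 |

*Table 3: Coefficients of $1,t,t^2,\dots$ in $1000\,P(t)$, each rounded down to an integer.*

Since $t>0$, each tabulated polynomial is a lower bound on $1000\,P(t)$. We need positivity for $t\le T$, where $T=1/(4+\theta)$ for odd $k$ and $T=1/(5+\theta)$ for even $k$. In all but two entries, the constant term exceeds the total magnitude of the negative terms at $t=T$. The two exceptions are as follows.

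- For $\theta=1/4$ and $k$ odd, we have $331t\ge450t^2$ and $165t^3\ge19t^4$ on $[0,T]$.
- For $\theta=4/9$ and $k$ even, the polynomial is decreasing on $[0,T]$ and exceeds 4 at $T=9/49$.

This proves (5). ∎

Now let $b\ge1$ and $k=\lfloor b\rfloor$. Every column begins with $\theta=0$, so some rule used for $k$ has $k+\theta\le b<k+\theta'$. By Lemmas 5 and 8, it achieves fill at least $m/b\ge\ln2$.

## 5 Algorithms for larger batch sizes

When $b<1$, every batch forces a cut. The simplest rule has capacity $c=1/q$ and cuts $1+1/q$ into $q+1$ equal pieces, so that $m=1/q$. If $b<1/3$, choose $q\ge4$ with $1/q\le b<1/(q-1)$. The fill is then at least $(q-1)/q\ge3/4$.

Table 4 covers $1/3\le b<1$. In each row, substitution shows that $\mu$ solves (1), and $m$ is computed as in Lemma 5.

| $c$ | Cuts | $\mu$ | $m$ | $m/\ln2$ exceeds |
|---|---|---|---|---|
| 1/3 | 4→(1,1,1,1) | $\mu(1)=1$ | 1/3 | 0.480 |
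| 2/5 | 7→(2,2,2,1), 6→(2,2,2) | $\mu(2)=6,\ \mu(1)=1$ | 7/20 | 0.504 |
| 1/2 | 3→(1,1,1) | $\mu(1)=1$ | 1/2 | 0.721 |
| 2/3 | 5→(2,2,1), 4→(2,2) | $\mu(2)=4,\ \mu(1)=1$ | 5/9 | 0.801 |
| 3/4 | 7→(3,2,2), 6→(3,3) | $\mu(3)=3,\ \mu(2)=2$ | 5/8 | 0.901 |
| 7/8 | 15→(5,5,5), 13→(7,6), 14→(7,7) | $\mu(7)=91,\ \mu(6)=45,\ \mu(5)=105$ | 241/332 | 1.047 |

*Table 4: Rules for $r>B$. The second and third columns give lengths in units of $1/q$, where $q$ is the denominator of $c$.*

In each row, $m/\ln2$ exceeds the next capacity, and in the last row it exceeds 1. Together with Section 4, this proves Theorem 1 for known $r$.

## 6 Splitting without knowing the batch size

A **run** is a maximal sequence of insertions in which each key is placed immediately after the previously inserted key. Every run consists of whole batches. The algorithm learns that a run has ended when the next key arrives, before it must place that key.

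The algorithm splits evenly until the first run ends. From then on, it takes the batch size to be the greatest common divisor of the lengths of the completed runs, and follows the rule for that size. Whenever this guess changes, it restarts the simulation of Lemma 4. The new initial partition has one interval for each current block and one for the extra point $n+1$.

A new batch continues the current run with probability $1/(n+1)\le1/2$. So each run has length exactly $r$ with conditional probability at least $1/2$. Almost surely, the guess therefore becomes $r$ at the start of some batch and never changes again.

Condition on the state at the end of that batch. Lemma 5 applies to this initial partition, so the conditional expectation of $N_i/n_i$ has limit superior at most $1/(B\ln2)$. Since $N_i/n_i\le1$, the reverse Fatou lemma gives the same bound unconditionally. This completes the proof of Theorem 1. ∎

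## 7 Upper bounds on the fill

The bounds in this section allow the algorithm to randomize, to split blocks at any time, and to see each batch in full before placing it. We use the fact that a block with $x$ keys has $x-1$ interior gaps.

### 7.1 A fixed batch size

*Proof of Theorem 2.* Let $\Psi=\sum x\ln x$, summed over the block sizes $x$, so that $0\le\Psi\le n\ln B$. Put $L=n+1$, and use primes for quantities after the next batch.

The new partition can be obtained in two stages. First, distribute the new keys among the existing blocks, which then have size at most $B+r$. Second, make $N'-N$ binary splits.

The first stage never decreases $\Psi$. If the batch hits an interior gap of a block of size $x$, then by convexity this stage increases $\Psi$ by at least $r(1+\ln x)$. Each split decreases $\Psi$ by at most $(B+r)\ln2$. Moreover,
$$\sum(x-1)(1+\ln x)\ge\Psi+n-(1+\ln B)N.$$
Therefore
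$$\mathbb E[\Psi'-\Psi]\ge\frac rL\,\mathbb E\big[\Psi+n-(1+\ln B)N\big]-(B+r)\ln2\cdot\mathbb E[N'-N].$$

Set $\Theta=\mathbb E\big[\Psi+(B+r)N\ln2\big]/L$ and $C=(B+r)\ln2+1+\ln B$. Since $L'=L+r$, the inequality rearranges to
$$\Theta'-\Theta\ge\frac r{L'}\cdot\frac{n-C\,\mathbb E[N]}L.$$
If the fill exceeded $C/B$, the last fraction would eventually stay above a positive constant. The sum of $r/L'$ over all batches diverges, so $\Theta$ would be unbounded. But $\Theta\le\ln B+(B+r)\ln2$, a contradiction. ∎

### 7.2 Varying batch sizes

We choose the distribution so that a block's chance of overflowing is essentially an affine function of its size. The rate at which blocks are forced to split then depends only on the numbers of keys and of blocks.

*Proof of Theorem 3.* Let $A=\lfloor B/e\rfloor$ and $Z=1/A-1/B$. Draw each batch size $R$ from
$$\Pr[R=\ell]=\frac1Z\Big(\frac1{B-\ell}-\frac1{B-\ell+1}\Big),\qquad\ell=1,\dots,B-A.$$
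For $1\le x\le B$, telescoping gives $Z\Pr[R>B-x]=\max\{0,\,1/A-1/x\}$. Summing over $x$ shows that $\rho=\mathbb E[R]$ satisfies
$$Z\rho=\frac{B-A}A-(H_B-H_A).$$

A batch of more than $B-x$ keys in an interior gap of a block of size $x$ forces a new block. Given the past, the expected value of $N_{i+1}-N_i$ is thus at least
$$\frac1{Z(n_i+1)}\sum_{\text{blocks}}(x-1)\Big(\frac1A-\frac1x\Big)\ge\frac{n_i/A-(1+1/A)N_i}{Z(n_i+1)}.\tag{6}$$

Let $\lambda=\limsup_i\mathbb E[N_i]/(\rho i)$, so that the fill is $1/(B\lambda)$. Since $N_i\le n_i$ and $\mathbb E|n_i-\rho i|=O(\sqrt i)$, we have
$$\mathbb E\Big[\frac{N_i}{n_i+1}\Big]=\frac{\mathbb E[N_i]}{\rho i}+o(1).$$
Taking expectations in (6) and averaging over $i$ gives $Z\rho\lambda\ge1/A-(1+1/A)\lambda$. Hence
$$\frac1\lambda\le AZ\rho+A+1=B+1-A(H_B-H_A).$$

Finally, $H_B-H_A\ge\ln\frac{B+1}{A+1}\ge1-1/A$ and $A\ge B/e-1$. It follows that $1/\lambda\le(1-1/e)B+3$. ∎
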